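\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Ls}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bary}{\operatorname{bar}}

\numberwithin{equation}{section}

\title[Reconstruction of groupoids with abelian isotropy]{Reconstruction of graded groupoids with abelian isotropy from their Steinberg algebras}
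\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graded ample groupoid, Hausdorff or not, whose neutral component has
abelian isotropy is determined by its integral Steinberg algebra, as a graded ring with
diagonal. Over an indecomposable commutative ring the same holds provided that no prime
occurring as the order of an isotropy element is nilpotent or invertible, and this
condition is sharp for every ring and every prime. Our main theorem contains both this
statement and Steinberg's reconstruction theorem. Over the integers we also treat some
metabelian isotropy groups, including the Promislow group.
\end{abstract}

\maketitle

\section{Introduction}

An ample groupoid $\G$ and a commutative ring $R$ give rise to the Steinberg algebra
$A_R(\G)$ \cite{Ste10, CFST}, which contains a diagonal subalgebra $D_\G$ of functions on
the unit space. Leavitt path algebras, group rings and algebraic crossed products of Cantor
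systems all arise in this way. The reconstruction problem, modelled on Renault's theorem
for $C^*$-algebras \cite{Ren}, asks when the pair $(A_R(\G), D_\G)$ determines $\G$. The
general answers known to us require $\G$ to be Hausdorff, and require its isotropy to
contribute no nontrivial units. In this paper we drop the first requirement and relax the
second to a commutativity condition.

Ara, Bosa, Hazrat and Sims \cite[Theorem~3.1]{ABHS} proved reconstruction over integral
domains for graded Hausdorff groupoids with topologically principal neutral component; see
\cite{BCaH} for a parallel result on Leavitt path algebras. Carlsen and Rout \cite{CR}
needed only a dense set of units whose isotropy group rings have neither zero divisors nor
nontrivial units. The strongest result is due to Steinberg \cite[Theorem~5.7]{Ste19}. He
allows any indecomposable commutative ring, and assumes that one of the two groupoids is
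Hausdorff and that its neutral component satisfies the \emph{local bisection hypothesis}:
every normaliser of the diagonal is supported on a local bisection. Armstrong et al.\
\cite{Twisted} extended this to twists, under the analogous hypothesis. The recent papers
\cite{BJK, BCLN} avoid the hypothesis, but they take a distinguished semigroup of
normalisers as part of the data, so they answer a different question.

The local bisection hypothesis excludes almost all torsion. For instance, if $g$ has order
$5$ then $g + g^{-1} - 1$ is a unit over every ring, so the hypothesis fails as soon as the
interior of the isotropy has an element of order $5$. We measure the failure at a unit $x$
by a subgroup $\Delta_x$ of the isotropy, which we call the defect group, and which is
trivial under Steinberg's hypothesis. Our main result, Theorem~\ref{thm:main}, says that
reconstruction holds over an indecomposable commutative ring $R$ whenever the defect groups
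are abelian and no prime occurring as an order in them is nilpotent or invertible in $R$.
Neither groupoid need be Hausdorff, and nothing is assumed about the second one. In
particular, \emph{every ample groupoid with abelian isotropy is determined by the pair
$(A_\Z(\G), D_\G)$}. The condition on primes cannot be weakened for any ring
(Proposition~\ref{prp:sharp}), and ``abelian'' cannot be replaced by ``finite metabelian''
(Remark~\ref{rmk:necessity}).

The theorem applies to arbitrary actions of abelian groups on the Cantor set, to
self-similar actions of abelian groups on graphs, and to Leavitt path algebras over rings
with nilpotents. A variant of the argument shows that, for any ample Hausdorff groupoid,
$(A_\Z(\G), D_\G)$ determines $\G$ modulo the commutators of the interior of the isotropy.
It also gives full reconstruction when that interior has the Promislow group as its fibres.
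This is the torsion-free group for which the unit conjecture was disproved by Gardam
\cite{Gardam} over $\mathbb F_2$, and very recently over $\Z$ \cite{ONeill, BM}. We do not
treat twists.

Earlier proofs recover $\G$ as a groupoid of germs of normalisers. We instead let an
isomorphism of algebras act on single arrows. It sends each arrow to a linear combination
of arrows, and we replace that combination by its barycentre. For groups and $R = \Z$ this
is the classical map $\sum a_g g \mapsto \prod g^{a_g}$, whose relative version underlies
Whitcomb's theorem on metabelian groups \cite{Whitcomb}. That an abelian \emph{group} is
determined by its group ring under conditions like ours goes back to Higman \cite{Higman},
May \cite{May} and Ullery \cite{Ullery}. For groupoids it is not enough to know the
isotropy groups up to isomorphism. We need a barycentre over $R$ that is natural for all
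homomorphisms, and it is this naturality that makes the resulting map of groupoids
multiplicative and continuous.

\section{Preliminaries}

\subsection{Groupoids and group rings}

An \emph{ample groupoid} is an \'etale groupoid $\G$ whose unit space $\G^{(0)}$ is
Hausdorff and has a basis of compact open sets. We do not assume that $\G$ is Hausdorff. We
put $\G_x = s^{-1}(x)$ and $\G_x^y = s^{-1}(x) \cap r^{-1}(y)$, and $\Iso(\G) = \bigcup_x
\G_x^x$. By a \emph{bisection} we always mean a compact open subset on which $r$ and $s$
are injective. If $U$ is a bisection and $z \in s(U)$, then $Uz$ denotes the element of $U$
with source $z$. If $Ux = Vx$, then $Uz = Vz$ for all $z$ in the neighbourhood $s(U \cap
V)$ of $x$.

Throughout, $\Gamma$ is a discrete group with identity $e$, and a \emph{grading} of $\G$ is
a continuous homomorphism $c : \G \to \Gamma$. We write $\N_\G$, or just $\N$, for the
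interior of $\Iso(c^{-1}(e))$, and $\N_x$ for the group $\N \cap \G_x$. The bundle $\N$ is
invariant under conjugation by $\G$.

All coefficient rings are nonzero, commutative and unital. Such a ring is
\emph{indecomposable} if its only idempotents are $0$ and $1$. For a set $Y$, we write $RY$
for the free module on $Y$, and $\eps : RY \to R$ for the \emph{augmentation}, which adds
the coefficients. The \emph{trivial units} of a group ring $RB$ are the elements $tg$ with
$t \in R^\times$ and $g \in B$. We use the following fact, for which see
\cite[Proposition~2.1]{Ste19}.
\begin{itemize}
\item[(U)] If $R$ is reduced and indecomposable and $F$ is a torsion-free abelian group,
then every unit of $RF$ is trivial.
\end{itemize}
In this situation $RF$ is indecomposable, since an idempotent $\omega \neq 0,1$ would give
a nontrivial unit $1 - \omega + \omega t$ of $R[F \times \langle t\rangle]$, with $t$ of
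infinite order.

\begin{definition}
Let $\pi(R)$ be the set of prime numbers that are neither nilpotent nor invertible in $R$.
A group is \emph{$R$-admissible} if it is abelian and every prime that is the order of one
of its elements belongs to $\pi(R)$.
\end{definition}

Thus every abelian group is $\Z$-admissible, and torsion-free abelian groups are
$R$-admissible for every $R$.

\subsection{Steinberg algebras and their entries}

The Steinberg algebra $A_R(\G)$ is the $R$-linear span of the indicator functions $1_U : \G
\to R$ of bisections, under convolution, so that $1_U 1_V = 1_{UV}$ \cite{Ste10}. The
\emph{diagonal} $D_\G$ is the span of the $1_V$ with $V \subseteq \G^{(0)}$. A grading $c$
makes $A_R(\G)$ a $\Gamma$-graded ring, in which the elements of degree $g$ are those whose
support $\supp(f) = \{\gamma : f(\gamma) \neq 0\}$ lies in $c^{-1}(g)$. An isomorphism is
\emph{diagonal-preserving} if it maps one diagonal onto the other.

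Let $R[\G]$ be the $R$-linear category whose objects are the units of $\G$ and whose
morphisms from $x$ to $y$ form the module $R\G_x^y$. The augmentation is multiplicative on
$R[\G]$. For $f \in A_R(\G)$ put
\[
f_{yx} = \sum_{\gamma \in \G_x^y} f(\gamma)\gamma \in R\G_x^y
\qquad\text{and}\qquad f_x = \sum_y f_{yx} \in R\G_x.
\]
These sums are finite, and $(fg)_{zx} = \sum_y f_{zy} g_{yx}$. The next lemma shows that the
entries $f_{yx}$ are visible from the pair $(A_R(\G), D_\G)$. They are algebraic analogues
of elements of the isotropy modules of Exel and Pitts \cite{ExelPitts}.

\begin{lemma}\label{lem:entries}
Let $f, g \in A_R(\G)$ and $x,y,z \in \G^{(0)}$. Let $V$ and $W$ range over the compact open
neighbourhoods in $\G^{(0)}$ of $x$ and $y$ respectively.
\begin{enumerate}
\item $f_x = 0$ if and only if $f 1_V = 0$ for some $V$.
\item $f_{yx} = 0$ if and only if $1_W f 1_V = 0$ for some $V$ and $W$.
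\item $(f 1_W g)_{zx} = f_{zy} g_{yx}$ for all sufficiently small $W$.
\item The function $x \mapsto \eps(f_x)$ is locally constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f = \sum_i a_i 1_{U_i}$. The sets $s(U_i)$ are clopen in $\G^{(0)}$. So we can
choose $V$ such that $U_i V = \emptyset$ whenever $x \notin s(U_i)$, and $U_i V = U_j V$
whenever $U_i x = U_j x$. If $f_x = 0$, then the terms of $f 1_V = \sum_i a_i 1_{U_i V}$
cancel. The converse is clear, so (1) holds. For (2), apply (1) to $1_W f$, where $W$
contains no $y' \neq y$ with $f_{y'x} \neq 0$. Statement (3) holds once $W$ contains no $y'
\neq y$ with $g_{y'x} \neq 0$. Finally, $\eps(f_x) = \sum_i a_i 1_{s(U_i)}(x)$.
\end{proof}

\subsection{Normalisers and defect groups}

Let $R$ be indecomposable, so that the idempotents of $D_\G$ are the functions $1_V$. As in
\cite{ABHS}, an element $n \in A_R(\G)$ is a \emph{normaliser} if there is $m \in A_R(\G)$
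with
\begin{equation}\label{eq:normaliser}
nmn = n, \qquad mnm = m, \qquad mD_\G n \cup nD_\G m \subseteq D_\G.
\end{equation}
Since $D_\G$ contains local units, $mn$ and $nm$ are then idempotents of $D_\G$. It follows
that $n1_U$ and $1_U n$ are normalisers for every bisection $U$. Each $1_U$ is itself a
normaliser.

\begin{lemma}\label{lem:normaliser}
Suppose that $n$ and $m$ satisfy \eqref{eq:normaliser} and that $n_x \neq 0$. Then $n_x =
n_{yx}$ for some $y$, and $n_{yx}$ is invertible in $R[\G]$ with inverse $m_{xy}$.
\end{lemma}
\begin{proof}
We have $mn = 1_V$ for some $V$, and $x \in V$ because $n = n1_V$. By
Lemma~\ref{lem:entries}(3) and \eqref{eq:normaliser}, $m_{xz} n_{zx} = t_z x$ for scalars
$t_z \in R$, and $n_{zx} m_{xz'}$ is zero if $z \neq z'$ and scalar if $z = z'$. So the
$t_z$ are orthogonal with sum $1$. Hence they are idempotents, and $t_y = 1$ for some $y$.
For $z \neq y$ we get $n_{zx} = n_{zx} m_{xy} n_{yx} = 0$. Lastly, $n_{yx} m_{xy}$ is a
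nonzero idempotent scalar, so it is the identity at $y$.
\end{proof}

\begin{definition}
The \emph{defect group} of $(\G, c)$ over $R$ at $x \in \G^{(0)}$ is the subgroup $\Delta_x$
of $\G_x^x \cap c^{-1}(e)$ generated by the elements $\alpha^{-1}\beta$, where $\alpha,
\beta \in \supp(n) \cap \G_x$ for some homogeneous normaliser $n$.
\end{definition}

\begin{lemma}\label{lem:defect}
We have $\gamma \Delta_x \gamma^{-1} = \Delta_y$ for all $\gamma \in \G_x^y$. If $\G$ is
Hausdorff, then $\Delta = \bigcup_x \Delta_x$ is open, and so $\Delta \subseteq \N$.
\end{lemma}
\begin{proof}
Take a homogeneous bisection $U$ containing $\gamma$. If $n$ is a homogeneous normaliser,
then so is $n1_U$, and $(n1_U)_x = n_y \gamma$. Hence $\gamma^{-1}\Delta_y\gamma \subseteq
\Delta_x$, and equality follows by symmetry.

If $\G$ is Hausdorff, then $\supp(n)$ is open. So any $\alpha, \beta \in \supp(n) \cap
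\G_x$ lie in bisections $V, W \subseteq \supp(n)$ with $s(V) = s(W)$. By
Lemma~\ref{lem:normaliser}, $r(Vz) = r(Wz)$ for all $z \in s(V)$, and therefore $V^{-1}W
\subseteq \Delta$. Since products of open sets are open, $\Delta$ is open.
\end{proof}

\section{Reconstructing the groupoid}

This section is devoted to the following theorem. We prove it in
Section~\ref{sec:proof}, and then show that its hypotheses are sharp.

\begin{theorem}\label{thm:main}
Let $R$ be an indecomposable commutative ring with $1$. Let $\G$ and $\Hs$ be ample
groupoids, not necessarily Hausdorff, with gradings $c : \G \to \Gamma$ and $d : \Hs \to
\Gamma$. Suppose that every defect group of $(\G, c)$ over $R$ is $R$-admissible. Then the
following are equivalent.
\begin{enumerate}
\item There is a graded ring isomorphism $\rho : A_R(\G) \to A_R(\Hs)$ with $\rho(D_\G) =
D_\Hs$.
\item There is an isomorphism of topological groupoids $\bar\rho : \G \to \Hs$ with $d
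\circ \bar\rho = c$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis holds if the isotropy groups of $c^{-1}(e)$ are $R$-admissible. It also
holds if $c^{-1}(e)$ satisfies the local bisection hypothesis
(Corollary~\ref{cor:criteria}), so the theorem contains \cite[Theorem~5.7]{Ste19}. In
\cite[Theorem~3.1]{ABHS} only the inclusion $\rho(D_\G) \subseteq D_\Hs$ is assumed, but
there equality is automatic by \cite[Lemma~2.1]{ABHS}.
\end{remark}

\subsection{Normalised isomorphisms}

Suppose that $\G$ and $\Hs$ have the same unit space $X$, and that $\phi : A_R(\Hs) \to
A_R(\G)$ is a graded ring isomorphism with $\phi(1_V) = 1_V$ for all compact open $V
\subseteq X$. By Lemma~\ref{lem:entries}(2), the formula
\[
\phi(f_{yx}) := \phi(f)_{yx}
\]
defines additive bijections $R\Hs_x^y \to R\G_x^y$. By Lemma~\ref{lem:entries}(3), these
form an isomorphism of categories $\phi : R[\Hs] \to R[\G]$. For every bisection $U$ of
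$\Hs$ we have
\begin{equation}\label{eq:column}
\phi(1_U)_z = \phi(Uz) \qquad\text{for all } z \in s(U).
\end{equation}
In particular $\phi(\eta)$ is supported in $c^{-1}(d(\eta))$ for each $\eta \in \Hs$. We
call $\phi$ \emph{normalised} if, in addition, it is $R$-linear and $\eps(\phi(\eta)) = 1$
for all $\eta \in \Hs$. A normalised isomorphism is diagonal-preserving, and its inverse is
normalised.

\begin{proposition}\label{prp:normalise}
Let $R$ be indecomposable, and suppose that there is a diagonal-preserving graded ring
isomorphism $A_R(\Hs) \to A_R(\G)$. Then, after the unit spaces are identified by a suitable
homeomorphism, there is a normalised isomorphism $\phi : A_R(\Hs) \to A_R(\G)$. For every
commutative $R$-algebra $S$, extension of coefficients turns $\phi$ into a normalised
isomorphism $A_S(\Hs) \to A_S(\G)$.
\end{proposition}
\begin{proof}
Let $\phi$ be the given isomorphism. It restricts to an isomorphism between the Boolean
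rings of idempotents of the diagonals. By Stone duality we may identify both unit spaces
with one space $X$ in such a way that $\phi(1_V) = 1_V$ for all $V$.

Since $\phi(D_\Hs) = D_\G$, there are automorphisms $\sigma_x$ of $R$ with $\phi(tx) =
\sigma_x(t)x$ for $t \in R$ and $x \in X$. The functions $x \mapsto \sigma_x^{\pm1}(t)$ are
locally constant, because on $V$ they agree with $\phi^{\pm1}(t1_V)$. For $\eta \in
\Hs_x^y$ we have $\sigma_y(t)\phi(\eta) = \phi(t\eta) = \sigma_x(t)\phi(\eta)$, and
$\phi(\eta)$ is invertible, so $\sigma_x = \sigma_y$. Hence $\theta(f)(\eta) =
\sigma_{s(\eta)}^{-1}(f(\eta))$ defines a graded ring automorphism of $A_R(\Hs)$ fixing
each $1_V$. Replacing $\phi$ by $\phi \circ \theta$, we may assume that $\phi$ is
$R$-linear.

Now $\chi(\eta) = \eps(\phi(\eta))$ defines a homomorphism $\chi : \Hs \to R^\times$, which
is locally constant by \eqref{eq:column} and Lemma~\ref{lem:entries}(4). Pointwise
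multiplication by $\chi^{-1}$ is therefore a graded $R$-algebra automorphism of $A_R(\Hs)$
fixing $D_\Hs$. Precomposing $\phi$ with it gives a normalised isomorphism.

For the last statement, $\phi$ extends to an isomorphism $S[\Hs] \to S[\G]$. Applied entry
by entry, this sends $1_U$ to the image of $\phi(1_U)$ in $A_S(\G)$, and so it maps
$A_S(\Hs)$ into $A_S(\G)$. The same reasoning applies to its inverse.
\end{proof}

\subsection{Barycentres in abelian group rings}

In this subsection $R$ is reduced and indecomposable, and $\pi = \pi(R)$. Tensor products
are over $\Z$, and $\Z_p$ denotes the $p$-adic integers. To make sense of $\prod g^{a_g}$
with $a_g \in R$, we first turn elements of $R$ into exponents.

\begin{lemma}\label{lem:lambda}
For each $p \in \pi$ there are a quotient $R_p$ of $R$, which is a domain of characteristic
zero in which $p$ is not invertible, and an additive map $\lambda_p : R_p \to \Z_p$ with
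$\lambda_p(1) = 1$.
\end{lemma}
\begin{proof}
Consider the multiplicative set $\{m(1 + pt) : 0 \neq m \in \Z,\ t \in R\}$. If it
contained $0$, then $p^j = p^{j+1}t$ for some $j \geq 1$ and $t \in R$. Then $\omega =
(pt)^j$ would be an idempotent with $p^j\omega = p^j$, making $p$ nilpotent if $\omega = 0$
and invertible if $\omega = 1$. So some prime ideal misses this set. Let $R_p$ be the
quotient by it.

Since $p^{j-1} \notin p^jR_p$, each map $\Z/p^j \to R_p \otimes \Z/p^j$ is injective. So is
their direct limit $\Z(p^\infty) \to R_p \otimes \Z(p^\infty)$, where $\Z(p^\infty)$ is the
Pr\"ufer group. As $\Z(p^\infty)$ is divisible, this map has a left inverse $\mu$. Put
$\lambda_p(t) = \mu(t \otimes {-}) \in \operatorname{End}(\Z(p^\infty)) = \Z_p$.
\end{proof}

Fix these choices, and regard each $\lambda_p$ also as a map on $R$. For an abelian group
$B$, let $T(B)$ be the subgroup of elements whose order is a product of primes in $\pi$.
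Define a homomorphism $\lambda : R \otimes T(B) \to T(B)$ by $\lambda(t \otimes g) =
g^{\lambda_p(t)}$ for $g$ of $p$-power order. It is natural in $B$, and $\lambda(1 \otimes
g) = g$. The subgroup $T(B)$ is pure in $B$, so the sequence
\[
0 \to R \otimes T(B) \to R \otimes B \to R \otimes (B/T(B)) \to 0
\]
is exact. Define $\partial : RB \to R \otimes B$ by $\partial(\sum a_g g) = \sum a_g \otimes
g$. Then
\begin{equation}\label{eq:Leibniz}
\partial(uv) = \eps(v)\partial(u) + \eps(u)\partial(v).
\end{equation}

\begin{definition}
Let $\V(B)$ be the monoid of those $u \in RB$ whose image in $R[B/T(B)]$ is a group element
$gT(B)$. The \emph{barycentre} of such a $u$ is
\[
\bary(u) = g\,\lambda(\partial(u) - 1 \otimes g) \in B.
\]
\end{definition}

This makes sense by the exact sequence above. It does not depend on the representative $g$,
because $\lambda(1 \otimes h) = h$ for $h \in T(B)$.

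\begin{lemma}\label{lem:bar}
Let $B$ and $C$ be abelian groups.
\begin{enumerate}
\item The map $\bary : \V(B) \to B$ is multiplicative and is the identity on $B$.
\item If $\tau : B \to C$ is a homomorphism, extended linearly, then $\tau(\V(B)) \subseteq
\V(C)$ and $\bary \circ \tau = \tau \circ \bary$.
\item If $B$ is a subgroup of $C$, then $\V(C) \cap RB = \V(B)$.
\item If $B$ is $R$-admissible, then $\V(B)$ contains every unit of augmentation $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elements of $\V(B)$ have augmentation $1$, so (1) follows from \eqref{eq:Leibniz}. Statement
(2) holds because $T$, $\partial$ and $\lambda$ are natural, and (3) holds because $B/T(B)$
embeds in $C/T(C)$. In (4) the group $B/T(B)$ is torsion-free, so (U) applies.
\end{proof}

The maps $\lambda_p$ are only additive, so it is not evident that barycentres turn
isomorphisms into isomorphisms. To prove that they do, we use a classical fact, due to
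Higman and Berman over $\Z$ and extended to other domains by Saksonov (see \cite{Sehgal}).
We recall the proof.

\begin{lemma}\label{lem:torsion}
Let $S$ be a domain of characteristic zero in which the prime $p$ is not invertible, and let
$B$ be an abelian group whose torsion subgroup is a $p$-group. Then every unit $u \in SB$ of
finite order and augmentation $1$ lies in $B$.
\end{lemma}
\begin{proof}
We may assume that $B = T \times F$, with $T$ a finite $p$-group and $F$ free abelian. Then
$SB = S'T$, where $S' = SF$ is again a domain of characteristic zero in which $p$ is not
invertible. After multiplying $u$ by an element of $T$, we may assume that the coefficient
$a \in S'$ of the identity of $T$ in $u$ is nonzero.

Let $\Omega$ be an algebraic closure of the fraction field of $S'$. Then $a = |T|^{-1}
\sum_\chi \chi(u)$, where $\chi$ runs over the characters $T \to \Omega^\times$. The
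$\chi(u)$ are roots of unity, so $a$ lies in a cyclotomic field. Each Galois conjugate of $a$
has the form $|T|^{-1}\sum_\chi \chi(u^j)$, so it is a coefficient of $u^j$ and lies in
$S'$. Some valuation ring of $\Omega$ contains $S'$ and has $p$ in its maximal ideal. So all
conjugates of $a$ are integral at one prime above $p$, and hence $a$ is integral at every
prime above $p$. Since $|T|a$ is an algebraic integer, so is $a$. Its complex conjugates have
modulus at most $1$ and its norm is a nonzero integer, so they have modulus $1$. This forces
$\chi(u) = a$ for all $\chi$, that is, $u = a \in SF$. Now (U) gives $u \in F$.
\end{proof}

\begin{proposition}\label{prp:groups}
Let $K$ be an $R$-admissible group, let $L$ be a group, and let $\phi : RL \to RK$ be an
augmentation-preserving $R$-algebra isomorphism. Then $\psi = \bary \circ\, \phi|_L$ is an
isomorphism of $L$ onto $K$.
\end{proposition}
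\begin{proof}
The group $L$ is abelian, and $\psi$ is a homomorphism by Lemma~\ref{lem:bar}.

We first show that $L$ is $R$-admissible. Suppose that $\ell \in L$ has prime order $p
\notin \pi$. By (U), $K$ is not torsion-free. So $\pi \neq \emptyset$, and by
Lemma~\ref{lem:lambda} no prime is nilpotent in $R$. Thus $p$ is invertible, and $\omega =
\phi(p^{-1}\sum_{i<p} \ell^i)$ is an idempotent other than $0$ and $1$. It lies in $(RF)T$
for some subgroup $T \times F$ of $K$ with $T$ finite and $F$ free abelian. As $RF$ is
indecomposable, the projective $RF$-module $\omega (RF)T$ has constant rank $m$, with $0 < m
< |T|$. Computing the trace of multiplication by $\omega$ gives $m = |T|\omega_1$ in $RF$,
where $\omega_1$ is the coefficient of the identity of $T$. Every prime $q$ dividing $|T|$
lies in $\pi$, and applying $\lambda_q \circ \eps$ gives $m \in |T|\Z_q$. So $|T|$ divides
$m$, a contradiction.

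Therefore $L/T(L)$ and $K/T(K)$ are torsion-free. By (U), $\phi(T(L))$ maps to $1$ in
$R[K/T(K)]$, and likewise for $\phi^{-1}$. So $\phi$ induces an isomorphism $R[L/T(L)] \to
R[K/T(K)]$. By (U) again, this restricts to an isomorphism $L/T(L) \to K/T(K)$, which is
the map induced by $\psi$.

It remains to show that $\psi$ maps the $p$-primary component $L_p$ isomorphically onto
$K_p$ for each $p \in \pi$. Let $\bar L$ and $\bar K$ be the quotients of $L$ and $K$ by
their elements of finite order prime to $p$, and identify their torsion subgroups with $L_p$
and $K_p$. By Lemma~\ref{lem:torsion}, a unit of augmentation $1$ and finite order prime to
$p$ in $R_p\bar L$ or $R_p\bar K$ equals $1$. So $\phi$ induces an isomorphism $\bar\phi :
R_p\bar L \to R_p\bar K$, and the same lemma gives $\bar\phi(L_p) = K_p$. Fix $\ell \in
L_p$, and let $u$ be the image of $\phi(\ell)$ in $R\bar K$. Since $\psi(\ell) \in K_p$,
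naturality gives $\psi(\ell) = \bary(u) = \lambda(\partial(u))$, with $\partial(u) \in R
\otimes K_p$. Here $\lambda$ factors through $R_p \otimes K_p$. By purity this group embeds
in $R_p \otimes \bar K$, where the image of $\partial(u)$ is $1 \otimes \bar\phi(\ell)$.
Hence $\psi(\ell) = \bar\phi(\ell)$.
\end{proof}

\subsection{From barycentres to an isomorphism of groupoids}\label{sec:Phi}

We continue to assume that $R$ is reduced and indecomposable. Let $\phi : A_R(\Hs) \to
A_R(\G)$ be a normalised isomorphism, and suppose that we are given $R$-admissible subgroups
$K_x \subseteq \G_x^x \cap c^{-1}(e)$, for $x \in X$, such that
\begin{itemize}
\item[(K1)] $\gamma K_x \gamma^{-1} = K_y$ for all $\gamma \in \G_x^y$, and
\item[(K2)] for each $\eta \in \Hs_x$, the support of $\phi(\eta)$ lies in a single coset
$\gamma K_x$.
\end{itemize}
For $\eta \in \Hs_x$, write $\phi(\eta) = \gamma u$ with $u \in RK_x$. Then $u$ has
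augmentation $1$ and is invertible in $R\G_x^x$. Restricting its inverse to $K_x$ shows that
it is invertible in $RK_x$. So we may define
\[
\Phi(\eta) = \gamma \bary(u) \in \gamma K_x.
\]
By Lemma~\ref{lem:bar}(1), this is independent of the choice of $\gamma$.

\begin{lemma}\label{lem:algebraic}
The map $\Phi : \Hs \to \G$ is a bijective homomorphism that fixes $X$ and satisfies $c
\circ \Phi = d$.
\end{lemma}
\begin{proof}
By construction $\Phi$ fixes $X$ and preserves ranges, sources and degrees. Let $\zeta$ and
$\eta$ be composable, with $\phi(\zeta) = \delta v$ and $\phi(\eta) = \gamma u$ as above.
Then $\phi(\zeta\eta) = \delta\gamma\,(\gamma^{-1}v\gamma)u$. By (K1) and
Lemma~\ref{lem:bar}(1) and (2),
\[
\Phi(\zeta\eta) = \delta\gamma\,(\gamma^{-1}\bary(v)\gamma)\bary(u) = \Phi(\zeta)\Phi(\eta).
\]

As $C$ runs over the cosets of $K_x$ in $\G_x^y$, we have $R\G_x^y = \bigoplus_C RC$ and
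$R\Hs_x^y = \bigoplus_C R\Phi^{-1}(C)$. The bijection $\phi$ maps $R\Phi^{-1}(C)$ into $RC$
for each $C$, and hence onto it. So the image of $\Phi$ meets every coset. Moreover $\phi$
restricts to an isomorphism $RL_x \to RK_x$, where $L_x$ is the group $\Phi^{-1}(K_x)$. By
Proposition~\ref{prp:groups}, $\Phi$ maps $L_x$ bijectively onto $K_x$. Thus $\Phi$ is
surjective and $\Phi^{-1}(X) = X$, so it is bijective.
\end{proof}

Continuity needs care when $\G$ is not Hausdorff. As $\eta$ moves, distinct arrows in the
support of $\phi(\eta)$ may merge or cancel, and those that cancel need not keep a common
range.

\begin{lemma}\label{lem:continuous}
The map $\Phi$ is a local homeomorphism.
\end{lemma}
\begin{proof}
Fix $\eta \in \Hs_x$. Put $\gamma_0 = \Phi(\eta)$, and write $\phi(\eta) = \sum_{i=1}^m a_i
\gamma_i$ with $\gamma_i = \gamma_0 k_i$ and $k_i \in K_x$. Then $u = \sum_i a_i k_i$ lies
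in $\V(K_x)$, and $\bary(u) = 1$. Choose bisections $U \ni \eta$ and $V_i \ni \gamma_i$ for
$0 \leq i \leq m$. By \eqref{eq:column} and Lemma~\ref{lem:entries}(1), we can shrink them
so that they have a common source $Z$ and
\begin{equation}\label{eq:nearby}
\phi(Uz) = \sum_{i=1}^m a_i\, V_i z \qquad\text{for all } z \in Z.
\end{equation}
It suffices to prove that $\Phi(Uz) = V_0 z$ for all $z$ near $x$.

Each $z \in Z$ determines an equivalence relation $P(z) = \{(i,j) : V_i z = V_j z\}$ on $\{1,
\dots, m\}$. Only finitely many relations occur. So we may fix one of them, say $P$, and
consider only those $z$ with $P(z) = P$. Let $J$ be the union of the $P$-classes over which
the $a_i$ have nonzero sum. Then $\phi(Uz)$ has support $\{V_i z : i \in J\}$. In particular
$J$ is nonempty; fix $l \in J$.

Let $Q = P \cup (J \times J)$, and put $k_{ij} = \gamma_i^{-1}\gamma_j$ for $(i,j) \in Q$.
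Let $B$ be the subgroup of $K_x$ generated by these elements, and let $B_0$ be the subgroup
generated by the $k_{ij}$ with $(i,j) \in P$. The image of $k_l^{-1}u$ in $R[K_x/B_0]$ is
\[
v = \sum_{i \in J} a_i\, k_{li}B_0 \in R[B/B_0],
\]
because each $P$-class outside $J$ contributes zero. By Lemma~\ref{lem:bar}(1)--(3), $v \in
\V(B/B_0)$ and $\bary(v) = k_l^{-1}B_0$. In particular $k_l^{-1} = \gamma_l^{-1}\gamma_0$
belongs to $B$.

For $(i,j) \in Q$, the element $k_{ij}(z) = (V_i z)^{-1}(V_j z)$ is defined and lies in
$K_z$. Indeed, it equals $z$ if $(i,j) \in P$, and (K2) applies if $i,j \in J$. For a group
word $w$ in letters indexed by $Q$, let $W_w$ be the corresponding product of the bisections
$V_i^{-1}V_j$ and their inverses. Then $W_w x$ is the value of $w$ at the $k_{ij}$, and $W_w
z$ is its value at the $k_{ij}(z)$.

Since $B$ is finitely generated and abelian, it has a finite set of defining relators $w_1,
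\dots, w_N$ in the generators $k_{ij}$. Choose also a word $w_0$ representing $k_l^{-1}$.
Then $W_{w_t}x = x$ for $1 \leq t \leq N$, and $(V_l W_{w_0})x = V_0 x$. These finitely many
equalities persist on a neighbourhood of $x$. So for $z$ in that neighbourhood with $P(z) =
P$, there is a homomorphism $\tau : B/B_0 \to K_z$ with
\[
\tau(k_{ij}B_0) = k_{ij}(z) \qquad\text{and}\qquad (V_l z)\,\tau(k_l^{-1}B_0) = V_0 z.
\]
By \eqref{eq:nearby}, $\phi(Uz) = (V_l z)\,\tau(v)$. Lemma~\ref{lem:bar}(2) now gives
\[
\Phi(Uz) = (V_l z)\bary(\tau(v)) = (V_l z)\,\tau(\bary(v)) = V_0 z. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (2) holds, then $\rho(f) = f \circ \bar\rho^{-1}$ satisfies (1). Suppose that (1) holds.
Proposition~\ref{prp:normalise} provides a normalised isomorphism $\phi : A_R(\Hs) \to
A_R(\G)$. If $U$ is a homogeneous bisection of $\Hs$, then $\phi(1_U)$ is a homogeneous
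normaliser. So by \eqref{eq:column} the groups $K_x = \Delta_x$ satisfy (K2), and by
Lemma~\ref{lem:defect} they satisfy (K1).

Let $S$ be the quotient of $R$ by its nilradical. It is reduced and indecomposable, and
$\pi(S) = \pi(R)$. Extend the coefficients of $\phi$ to $S$, keeping the same groups $K_x$.
Supports can only shrink, so the assumptions of Section~\ref{sec:Phi} hold over $S$. By
Lemmas \ref{lem:algebraic} and~\ref{lem:continuous}, $\bar\rho = \Phi^{-1}$ satisfies (2).
\end{proof}

\subsection{Necessity of the hypotheses}

Every prime outside $\pi(R)$ obstructs reconstruction, even for the trivial grading.

\begin{proposition}\label{prp:sharp}
Let $p$ be a prime that is nilpotent or invertible in $R$. Then there are non-isomorphic
second-countable ample groupoids $\G$ and $\Hs$, all of whose isotropy groups are finite
abelian $p$-groups, and a diagonal-preserving $R$-algebra isomorphism $A_R(\Hs) \cong
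A_R(\G)$.
\end{proposition}
\begin{proof}
If $p^k = 0$ in $R$, put $S = \Z/p^k$ and $n = k+3$. If $p$ is invertible, put $S = \Z[1/p]$
and $n = 4$. Let $B = \langle a \rangle \times \langle b \rangle \cong (\Z/p^n)^2$. For an
integer $t$, consider the subgroups
\[
B_1(t) = \langle a \rangle, \quad B_2(t) = \langle b \rangle, \quad
B_3(t) = \langle ab^{-1} \rangle, \quad B_4(t) = \langle ab^{-t} \rangle.
\]
Let $X$ be the one-point compactification of $\mathbb N \times \{1,2,3,4\}$. Let $\G(t)$ be
the group bundle over $X$ with fibre $B$ at $\infty$ and fibre $B/B_i(t) \times (\Z/p)^i$ at
$(j,i)$. The elements over points $(j,i)$ are isolated, and a basic neighbourhood of $g \in
B$ consists of $g$ and the elements $(gB_i(t), 0)$ over all but finitely many $(j,i)$. This
is an ample groupoid. Its Steinberg algebra consists of the families $(f_x)_{x \in X}$ of
group ring elements such that $f_{(j,i)}$ is the image of $f_\infty$ for all but finitely
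many $(j,i)$. The diagonal consists of the scalar families.

Put $t = p$ and $t' = p + p^{n-1}$, and let $\G = \G(t)$ and $\Hs = \G(t')$. An isomorphism
$\Hs \to \G$ would fix $\infty$, and would preserve the labels $i$ because the fibre at
$(j,i)$ has order $p^{n+i}$. Now $g \in B$ lies in the $i$th subgroup exactly when it lies in
the closure of the set of units labelled $i$. So we would obtain an automorphism of $B$
carrying each $B_i(t')$ onto $B_i(t)$. An automorphism preserving the first three subgroups
is a power map, and so preserves every subgroup. But $B_4(t') \neq B_4(t)$. Hence $\G
\not\cong \Hs$.

Let $I_i(t)$ be the kernel of $SB \to S[B/B_i(t)]$. These four ideals are generated by $a -
1$, $b - 1$, $a - b$ and $a - b^t$ respectively. It suffices to find an $S$-algebra
automorphism $\theta$ of $SB$ with $\theta(I_i(t')) = I_i(t)$ for all $i$. Indeed, after
extending coefficients to $R$, we can apply $\theta$ at $\infty$ and the induced isomorphism
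of quotients, tensored with the identity of $R[(\Z/p)^i]$, at each $(j,i)$.

Suppose that $S = \Z[1/p]$. Then $SB$ is the product of the cyclotomic rings
$S[\zeta_{|B/C|}]$, over the subgroups $C$ with $B/C$ cyclic, and $I_i(t)$ is the product of
the factors with $C \not\supseteq B_i(t)$. The subgroups properly containing $B_4(t)$ are
those containing $\langle ab^{-p}, b^{p^{n-1}} \rangle$, and the same is true of $B_4(t')$.
Neither $B_4(t)$ nor $B_4(t')$ contains any of the first three subgroups. So we may let
$\theta$ interchange the two isomorphic factors indexed by $B_4(t)$ and $B_4(t')$.

Suppose that $S = \Z/p^k$. Then $SB$ is a finite local ring with nilpotent augmentation
ideal $I$. The polynomial $h(Y) = \sum_{j < p^{n-2}} Y^{pj} \in S[Y]$ vanishes at $1$, so $h
= (Y-1)h_1$ for some $h_1 \in S[Y]$. The element $v = 1 + b + \dots + b^{p-2}$ is a unit. Put
$w = b^{p-1}v^{-1}h_1(b)$, so that
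\begin{equation}\label{eq:w}
w(b^t - 1)(b^t - b) = b^p h(b)(b^p - 1) = b^{t'} - b^t.
\end{equation}
We define $\theta$ by
\[
\theta(b) = b, \qquad \theta(a) = a + w(a-1)(a-b).
\]
Modulo $p$ we have $h_1(b) = (b-1)^{p^{n-1}-p-1}$, and $p^{n-1} - p - 1 \geq p^{n-2}$ since
$n \geq 4$. So $w^{p^2} \equiv 0$ and $\theta(a)^{p^2} \equiv a^{p^2}$ modulo $p$. Taking
$p$th powers $n-2$ times gives $\theta(a)^{p^n} \equiv 1$ modulo $p^{n-1}$, which is zero in
$S$. So $\theta$ is a well-defined endomorphism. It induces the identity on $I/I^2$, so it is
surjective, and hence bijective. Clearly $\theta(I_i(t')) \subseteq I_i(t)$ for $i \leq 3$.
For $i = 4$ this inclusion follows on setting $a = b^t$ in $\theta(a - b^{t'})$ and using
\eqref{eq:w}. All these ideals have the same finite cardinality, so the inclusions are
equalities.
\end{proof}

\begin{remark}\label{rmk:necessity}
We add three comments on the hypotheses.
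\begin{itemize}
\item The groupoids just constructed are not Hausdorff. When $p$ is invertible, there are
already counterexamples of a familiar kind among groups. Let $E = \bigoplus_{\mathbb N} \Z/p$
and $O = \Z[1/p, \zeta_{p^2}]$. Then $OE$ is the ring of locally constant $O$-valued
functions on a Cantor set, so it is isomorphic to each of its finite powers. Hence
$\Z[1/p][E \times (\Z/p^2)^m] \cong \Z[1/p]E \times OE$ for all $m \geq 1$. When $p$ is
nilpotent, we do not know whether there is always a Hausdorff counterexample.

\item Commutativity of the defect groups cannot be dropped, even over $\Z$. Hertweck
\cite[Theorem~A]{Hertweck} constructed a finite metabelian group $N$ with a non-inner
automorphism $\tau$ given by conjugation by a unit of $\Z N$. As in Mazur's construction
\cite{Mazur}, multiplying the generator of $\Z$ by this unit gives a $\Z$-graded isomorphism
$\Z[N \rtimes_\tau \Z] \cong \Z[N \times \Z]$. The two graded groups are not isomorphic,
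since only the second has an element of degree $1$ that centralises $N$.

\item Some restriction on the idempotents of $R$ is needed, by the example at the end of
\cite[Section~3]{ABHS}.
\end{itemize}
\end{remark}

\section{Applications}

\subsection{Conditions on the isotropy}

We first give criteria that do not require the defect groups to be computed.

\begin{corollary}\label{cor:criteria}
Let $R$ be an indecomposable commutative ring and $S$ an indecomposable commutative
$R$-algebra, for example $S = R$. Call a group $N$ \emph{suitable} if it is $S$-admissible or
if $SN$ has only trivial units. Let $(\G, c)$ be a graded ample groupoid satisfying one of
the following.
\begin{enumerate}
\item Every isotropy group of $c^{-1}(e)$ is suitable.
\item $\G$ is Hausdorff, and $\N_x$ is suitable for a dense set of units $x$.
\item $c^{-1}(e)$ satisfies the local bisection hypothesis over $S$.
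\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds over $R$ for every graded ample groupoid
$(\Hs, d)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prp:normalise} we may assume that $S = R$. We check that each $\Delta_x$
is $R$-admissible. Let $n$ be a homogeneous normaliser, and let $\alpha, \beta \in \supp(n)
\cap \G_x$.

Suppose that $\Delta_x$ lies in a suitable subgroup $N$ of $\G_x^x$. If $N$ is admissible,
then so is $\Delta_x$. Otherwise $\alpha^{-1}n_x$, which is a unit of $RN$ by
Lemma~\ref{lem:normaliser}, is trivial. Then $\alpha = \beta$, so $\Delta_x$ is trivial. This
settles (1).

In case (2), this argument and Lemma~\ref{lem:defect} show that $\Delta_z$ is admissible for
a dense set of $z$. Now $\Delta$ is open and $\G^{(0)}$ is clopen. So if $\Delta_x$ contains
two noncommuting elements, or an element of prime order $p$, then so does $\Delta_z$ for all
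$z$ near $x$. Hence every $\Delta_x$ is admissible.

In case (3), take a homogeneous bisection $U$ containing $\alpha$. Then $n' = 1_{U^{-1}}n$ is
a normaliser of degree $e$ whose support contains $x$ and $\alpha^{-1}\beta$. Let $m$ be
paired with $n'$ as in \eqref{eq:normaliser}. By Lemma~\ref{lem:normaliser}, the nonzero
entries of $m$ are inverses of entries of $n'$, so $m$ also has degree $e$. Thus $n'$ is a
normaliser in $A_R(c^{-1}(e))$, and $s$ is injective on its support. So $\alpha = \beta$.
\end{proof}

Together with Proposition~\ref{prp:sharp}, this determines exactly which torsion can be
allowed over a given ring.

\begin{corollary}\label{cor:iff}
Let $R$ be an indecomposable commutative ring and $\Pi$ a set of primes. The following are
equivalent.
\begin{enumerate}
\item Every ample groupoid $\G$ whose isotropy groups are abelian, and have no elements of
prime order outside $\Pi$, is determined among ample groupoids by the pair of rings
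$(A_R(\G), D_\G)$.
\item No prime in $\Pi$ is nilpotent or invertible in $R$.
\end{enumerate}
\end{corollary}

\subsection{Crossed products and algebras of graphs}

For an action of a discrete group $\Lambda$ on the Cantor set $X$, the integral Steinberg
algebra of the transformation groupoid $\Lambda \ltimes X$ is $C(X, \Z) \rtimes \Lambda$. For
a directed graph $E$, the Leavitt path algebra $L_R(E)$ with its usual diagonal is the
Steinberg algebra of the graph groupoid $\G_E$ \cite[Example~3.2]{CS}. To a self-similar
action of a countable group $\Lambda$ on a finite graph $E$ without sources, Exel and Pardo
\cite{EP} associate an ample groupoid $\G_{\Lambda, E}$, which need not be Hausdorff. It
consists of germs $[\mu, g, \nu; \xi]$, where $g \in \Lambda$, $\mu$ and $\nu$ are finite
paths, and $\xi$ is an infinite path beginning with $\nu$. It is $\Z$-graded by $|\mu| -
|\nu|$. The case $\Lambda = \Z$ includes the groupoids of Katsura algebras.

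\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item For every action of an abelian group $\Lambda$ on the Cantor set $X$, the inclusion of
rings $C(X,\Z) \subseteq C(X, \Z) \rtimes \Lambda$ determines $\Lambda \ltimes X$.
\item If $\Lambda$ is abelian, then the graded ring $A_\Z(\G_{\Lambda, E})$ and its diagonal
determine the graded groupoid $\G_{\Lambda, E}$.
\item For arbitrary graphs $E$ and $F$ and every indecomposable commutative ring $R$, there
is a diagonal-preserving ring isomorphism $L_R(E) \cong L_R(F)$ if and only if $\G_E \cong
\G_F$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use Corollary~\ref{cor:criteria}(1). The isotropy groups are subgroups of $\Lambda$ in
(1), and of $\Z$ in (3). In (2), an isotropy element of degree $0$ at $\xi$ has the form
$[\mu, g, \mu; \xi]$. By lengthening $\mu$, any two such elements can be written with the
same $\mu$. They then commute, because $[\mu, g, \mu; \xi][\mu, h, \mu; \xi] = [\mu, gh, \mu;
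\xi]$.
\end{proof}

Statement (3) follows from \cite{Ste19} if $R$ is reduced or every cycle of $E$ has an exit.
In all other cases the local bisection hypothesis fails.

\subsection{Nonabelian isotropy over the integers}

Finally, we combine Proposition~\ref{prp:normalise} with Whitcomb's argument \cite{Whitcomb}.
Let $\N'$ and $\N''$ be the bundles of first and second derived subgroups of $\N$. They are
open and invariant under conjugation, so $\G/\N'$ and $\G/\N''$ are graded ample groupoids in
the quotient topology.

We need two facts about group rings. Write $I(N)$ for the augmentation ideal of $\Z N$. If
$K$ is a normal subgroup of $N$, then $k \mapsto k - 1$ induces an isomorphism
\begin{equation}\label{eq:Whitcomb}
K/K' \cong \Z N\, I(K) \big/ I(N) I(K),
\end{equation}
because the right-hand side is $\Z \otimes_{\Z N} \Z N \otimes_{\Z K} I(K) = I(K)/I(K)^2$.
Next, say that an abelian group is of \emph{Higman type} if its torsion subgroup has exponent
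dividing $4$ or $6$. The integral group ring of such a group has only trivial units. For a
finite group $T$ this is Higman's theorem \cite{Higman}. The general case follows by passing
to finitely generated subgroups and applying (U) over the reduced indecomposable ring $\Z T$.

\begin{theorem}\label{thm:derived}
Let $\G$ and $\Hs$ be graded ample Hausdorff groupoids, and put $\N = \N_\G$ and $\M =
\N_\Hs$. Suppose that there is a diagonal-preserving graded ring isomorphism $A_\Z(\G) \cong
A_\Z(\Hs)$.
\begin{enumerate}
\item The graded topological groupoids $\G/\N'$ and $\Hs/\M'$ are isomorphic.
\item If each $\N_x/\N_x'$ is of Higman type, then so are $\G/\N''$ and $\Hs/\M''$
isomorphic.
\item If in addition each $\N_x$ is finitely generated and metabelian, then $\G$ and $\Hs$
are isomorphic as graded topological groupoids.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\phi : A_\Z(\Hs) \to A_\Z(\G)$ be a normalised isomorphism. If $U \subseteq \M$ is a
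bisection, then by \eqref{eq:column} the open set $\supp(\phi(1_U))$ lies in
$\Iso(c^{-1}(e))$, and hence in $\N$. By symmetry, $\phi(\Z\M_x) = \Z\N_x$ for all $x$.

Put $(\K, \Ls) = (\N, \M)$ for (1), and $(\K, \Ls) = (\N', \M')$ for (2). The kernel of
$\Z\N_x \to \Z[\N_x/\K_x]$ is the augmentation ideal in the first case and the commutator
ideal in the second. So $\phi$ matches it with the corresponding ideal of $\Z\M_x$, and
induces an isomorphism $\Z[\M_x/\Ls_x] \cong \Z[\N_x/\K_x]$. The second ring has only trivial
units. So this isomorphism maps the basis $\M_x/\Ls_x$ into, and hence onto, the basis
$\N_x/\K_x$. Thus the first ring also has only trivial units, and what follows is symmetric
in $\G$ and $\Hs$.

Let $\mathfrak a_\G$ be the ideal of the category $\Z[\G]$ whose part from $x$ to $y$ is
$\gamma\, I(\G_x^x) I(\K_x)$, for any $\gamma \in \G_x^y$. It is an ideal because $\K$ is
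invariant under conjugation. Define $\mathfrak a_\Hs$ in the same way, using $\Ls$. The
previous paragraph shows that $\phi(\mathfrak a_\Hs) = \mathfrak a_\G$. By
\eqref{eq:Whitcomb}, arrows $\gamma, \delta \in \G_x^y$ are congruent modulo $\mathfrak a_\G$
exactly when $\gamma^{-1}\delta \in \K_x'$. So $\G/\K'$ embeds in $\Z[\G]/\mathfrak a_\G$,
and likewise $\Hs/\Ls'$ embeds in $\Z[\Hs]/\mathfrak a_\Hs$.

Let $\eta \in \Hs_x$. By \eqref{eq:column} and Lemma~\ref{lem:defect}, $\phi(\eta) = \gamma
u$ for some $\gamma \in \G_x$ of degree $d(\eta)$ and some unit $u \in \Z\N_x$ of
augmentation $1$. The image of $u$ in $\Z[\N_x/\K_x]$ is a group element, and after changing
$\gamma$ within $\gamma\N_x$ we may assume that it is the identity. By \eqref{eq:Whitcomb},
after changing $\gamma$ once more we have $u - 1 \in I(\N_x)I(\K_x)$. That is,
\begin{equation}\label{eq:expansion}
\phi(\eta) = \gamma + \sum_i a_i\, \gamma(\nu_i - 1)(\kappa_i - 1)
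\end{equation}
for some $a_i \in \Z$, $\nu_i \in \N_x$ and $\kappa_i \in \K_x$. So $\phi$ induces a
degree-preserving homomorphism $\Phi : \Hs/\Ls' \to \G/\K'$ with $\Phi(\eta\Ls') =
\gamma\K'$, and by symmetry $\Phi$ is bijective.

Choose bisections through $\eta$, $\gamma$, the $\nu_i$ and the $\kappa_i$, taking the last
two families inside the open sets $\N$ and $\K$. By Lemma~\ref{lem:entries}(1), the identity
\eqref{eq:expansion} persists along these bisections near $x$. So $\Phi$ is continuous, and
by symmetry so is its inverse. This proves (1) and (2).

For (3) we must show that $\M_x''$ is trivial. The isomorphism $\Phi$ in (2) restricts to an
isomorphism $\M_x/\M_x'' \cong \N_x$. So we have a surjective ring endomorphism
\[
\Z\N_x \cong \Z\M_x \longrightarrow \Z[\M_x/\M_x''] \cong \Z\N_x.
\]
Finitely generated metabelian groups are residually finite \cite{Hall}, so homomorphisms to
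finite rings separate the points of $\Z\N_x$. This ring is finitely generated, so it has only
finitely many homomorphisms to each finite ring, and composition with a surjective
endomorphism permutes them. Hence the endomorphism is injective, and $\M_x''$ is trivial.
\end{proof}

The Promislow group
\[
P = \langle a, b \mid a^{-1}b^2a = b^{-2},\ b^{-1}a^2b = a^{-2} \rangle
\]
has a normal subgroup $\Z^3$ with quotient $(\Z/2)^2$, and its abelianisation is $(\Z/4)^2$.
Dihedral groups are also metabelian, with abelianisation of exponent $2$. So
Theorem~\ref{thm:derived}(3) gives the following, although $\Z P$ has nontrivial units
\cite{ONeill, BM}.

\begin{corollary}
Let $\G$ be a graded ample Hausdorff groupoid such that each $\N_x$ is trivial, a finite or
infinite dihedral group, or the Promislow group. Then the graded ring $A_\Z(\G)$ and its
diagonal determine $\G$ among graded ample Hausdorff groupoids.
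\end{corollary}

\end{document}
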